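# A short proof of the Grunau–Robert positivity theorems for the clamped plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grunau and Robert proved that the biharmonic Green function of a bounded $C^{4,\alpha}$ domain in $\mathbb R^n$, $n\ge3$, is positive near the diagonal, uniformly up to the boundary, and is positive everywhere if the domain is close to a ball. We give a short proof of both results and of the theorem on limits of zeros behind them. It uses Boggio's formula for balls, the local Schauder estimate and elementary Hilbert space arguments. It treats all $n\ge2$ at once and needs only $C^{2,\alpha}$ boundaries.

## 1. Results

Fix $n\ge2$ and $0<\alpha<1$. All Green functions refer to the Dirichlet conditions $u=\partial_\nu u=0$. Write $d(x)=\operatorname{dist}(x,\partial\Omega)$.

**Theorem 1.** *Let $G$ be the Green function of $\Delta^2$ in a bounded $C^{2,\alpha}$ domain $\Omega$. There are $\delta,C>0$ such that $G(x,y)>0$ for $0<|x-y|<\delta$, and*
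$$G(x,y)\ge -C\,d(x)^2d(y)^2\qquad\text{for all }x\ne y.$$
*In particular, $G$ is bounded below.*

**Theorem 2.** *Let $B$ be the unit ball. There is $\varepsilon_0(n,\alpha)>0$ with the following property. If $\Omega$ is a $C^{2,\alpha}$ domain and $\overline\Omega=\psi(\overline B)$ with $\|\psi-\mathrm{Id}\|_{C^{2,\alpha}(\overline B)}\le\varepsilon_0$, then the Green function of $\Delta^2$ in $\Omega$ is strictly positive.*

A *defining function* of $\Omega$ is a function $\rho\in C^{2,\alpha}_{\rm loc}(\mathbb R^n)$ with $\Omega=\{\rho>0\}$ and $\nabla\rho\neq0$ on $\{\rho=0\}$.

**Theorem 3.** *Let $\Omega_k,\Omega$ be bounded domains with defining functions $\rho_k\to\rho$ in $C^{2,\alpha}_{\rm loc}(\mathbb R^n)$, and let $a_k\to a$ in $C^{0,\alpha}_{\rm loc}(\mathbb R^n)$. Suppose that, for some $\lambda>0$ and all $k$,*
$$\int (\Delta v)^2+a_kv^2\ \ge\ \lambda\int v^2\qquad (v\in C_c^\infty(\Omega_k)).$$
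*Let $G_k$ and $G$ be the Green functions of $\Delta^2+a_k$ in $\Omega_k$ and of $\Delta^2+a$ in $\Omega$. Suppose $x_k,y_k\in\Omega_k$, $G_k(x_k,y_k)=0$, $x_k\to x$ and $y_k\to y$. Then $x,y\in\overline\Omega$, $x\ne y$, and:*

1. *$G(x,y)=0$ if $x,y\in\Omega$;*
2. *$\Delta_yG(x,y)=0$ if $x\in\Omega$, $y\in\partial\Omega$;*
3. *$\Delta_xG(x,y)=0$ if $x\in\partial\Omega$, $y\in\Omega$;*
4. *$\Delta_x\Delta_yG(x,y)=0$ if $x,y\in\partial\Omega$.*

### Previous work

For $n\ge3$, with $C^{4,\alpha}$ in place of $C^{2,\alpha}$, these are Theorems 1–3 of Grunau and Robert [GR]; see also [GGS, Chapter 6]. They describe convergence of domains by charts, and §5 checks that this is covered.

Grunau, Robert and Sweers [GRS] sharpened Theorem 1 to an optimal two-sided estimate in $C^{4,\alpha}$ domains, $n\ge2$, and simplified the planar argument of [DMS]. Pulst [P] treated $(-\Delta)^m$ with lower-order terms in $C^{2m,\alpha}$ domains. For $n=2$, Theorem 2 is due to Grunau and Sweers [GS1] and, in the $C^{2,\alpha}$ norm, to Sassone [Sa].

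The proofs in [GR] and [GRS] blow up at the boundary. They treat $n=3$, $n=4$ and $n\ge5$ separately, as well as $n=2$ in [GRS]. They rest on four substantial inputs:

- uniform pointwise bounds of Krasovskiĭ type for Green functions and, in low dimensions, their derivatives;
- uniqueness of the half-space Green function under growth conditions, proved by biharmonic reflection and a Liouville theorem;
- the interior positivity theorems of Nehari [N] and Grunau–Sweers [GS3];
- the boundary estimates of Dall'Acqua and Sweers [DS].

### What is new

We keep the blow-up but use none of these four results. We pass to the limit in the Green *operators*, for which an energy bound suffices. A reproducing-kernel identity then turns an $L^2$ operator bound into a Hölder bound, up to the boundary, for
$$Q(x,y)=\frac{G(x,y)}{\rho(x)^2\rho(y)^2}.$$
Working with $Q$ handles interior and boundary limit points together.

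The argument also yields both sides of the estimate of [GRS]. To my knowledge, the $C^{2,\alpha}$ statements are new for $n\ge3$. In particular, Theorem 2 answers the question in [GR, §1] of whether $C^{2,\alpha}$-closeness suffices.

The devices themselves are classical: reproducing kernels, variational convergence of domains, Nehari's idea of comparing with an inscribed ball [N, GS3], and a Neumann series as in [GS2].

## 2. Setting and tools

We write $A\asymp A'$ if $A/A'$ lies between two positive constants. For sequences, this is required only for large $k$. Put
$$\gamma(t)=t^{4-n}\ \ (n\ge5),\qquad \gamma(t)=\log(2+1/t)\ \ (n=4),\qquad \gamma(t)=1\ \ (n\le3).$$
The function $\gamma$ is nonincreasing, $\gamma(t/2)\le C\gamma(t)$, and $\gamma(|\cdot|)\in L^1_{\rm loc}(\mathbb R^n)$.

### Three classical facts

**Boggio's formula** [B]. For the ball $B_R(z)$, take $\rho(x)=(R^2-|x-z|^2)/(2R)$. The Green function of $\Delta^2$ is
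$$G(x,y)=\kappa\,\rho(x)^2\rho(y)^2\int_0^1\frac{s\,ds}{\big(|x-y|^2+4s\rho(x)\rho(y)\big)^{n/2}},\qquad \kappa=\frac2{n|B_1|}.\tag{1}$$
This is the usual form $\frac\kappa8t^{4-n}\int_1^{A}(v^2-1)v^{1-n}dv$, where $t=|x-y|$ and $A^2=1+4\rho(x)\rho(y)/t^2$, after the substitution $v^2=1+s(A^2-1)$.

Equivalently, $G=\kappa\int_0^{m}s(t^2+4s)^{-n/2}ds$ with $m=\rho(x)\rho(y)$. This integral increases with $m$, and for fixed $m>0$ it is $\asymp\gamma(t)$ on $0<t\le2$. So the Green function $H$ of the unit ball satisfies
$$0<H\le C\gamma(|x-y|)\ \text{ on }B_1\times B_1,\qquad H\ge c\,\gamma(|x-y|)\ \text{ on }B_{1/2}\times B_{1/2}.\tag{2}$$

**The local Schauder estimate** ([ADN, §9], [M, §6.4]; see also [DZ, Theorem 2.1 and §4] for the more general parabolic theory). Let $W_s$ denote either $B_s$ or $B_s\cap\{x_n>0\}$. Suppose $v\in H^2(W_{2s})$ satisfies
$$\sum_{|\beta|,|\beta'|\le2}\int A_{\beta\beta'}D^\beta v\,D^{\beta'}\varphi=0\qquad(\varphi\in C_c^\infty(W_{2s})).$$
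For the half-ball, assume also $v=\nabla v=0$ on the flat boundary. If $\|A_{\beta\beta'}\|_{C^{0,\alpha}}\le\Lambda$ and $(A_{\beta\beta'})_{|\beta|=|\beta'|=2}\ge\Lambda^{-1}I$, then
$$\|v\|_{C^{2,\alpha}(\overline{W_s})}\le C(n,\alpha,s,\Lambda)\,\|v\|_{L^2(W_{2s})}.\tag{3}$$
In the $C^{4,\alpha}$ setting of [GR], the non-divergence estimates used there would serve equally well.

**Poincaré's inequality.** If $v\in H^2(B_R)$ vanishes on a ball of radius $\theta R$ contained in $B_R$, then
$$\|v\|_{L^2(B_R)}+R\|\nabla v\|_{L^2(B_R)}\le C(n,\theta)R^2\|D^2v\|_{L^2(B_R)}.\tag{4}$$

### Admissible sequences

Functions in $H^2_0$ are extended by zero. They satisfy $\int(\Delta v)^2=\int|D^2v|^2$.

Call a sequence $(\rho_k,a_k)\to(\rho,a)$, convergent in $C^{2,\alpha}_{\rm loc}\times C^{0,\alpha}_{\rm loc}$, *admissible* if:

- each $\rho_k$ is a defining function of a bounded domain $\Omega_k$;
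- $\rho$ is a defining function of a domain $\Omega$, and either $\Omega$ is bounded, or $\rho$ is nonconstant and affine and $a=0$;
- there is $\mu>0$ such that, for all $k$,
$$\mathcal E_k(v):=\int|D^2v|^2+a_kv^2\ \ge\ \mu\int|D^2v|^2\qquad(v\in H_0^2(\Omega_k)).\tag{5}$$

For large $k$, any given compact subset of $\Omega$ lies in $\Omega_k$, and any given compact set outside $\overline\Omega$ is disjoint from $\Omega_k$.

For $f\in L^2(\mathbb R^n)$, let $T_kf\in H_0^2(\Omega_k)$ be the weak solution of $\Delta^2u+a_ku=f$ in $\Omega_k$. The operator $T_k$ is self-adjoint on $L^2$. The Green function $G_k$ is its kernel, continuous off the diagonal. (The existence of this off-diagonal kernel also follows from Lemma 1.) Put
$$Q_k(x,y)=\frac{G_k(x,y)}{\rho_k(x)^2\rho_k(y)^2}.$$

Under a change of variables $x=z+r\xi$, we use the data
$$\tilde\rho_k(\xi)=r^{-1}\rho_k(z+r\xi),\qquad \tilde a_k(\xi)=r^4a_k(z+r\xi).$$
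Then (5) holds with the same $\mu$. The Green function is multiplied by $r^{n-4}$, so
$$\tilde Q_k(\xi,\eta)=r^nQ_k(z+r\xi,z+r\eta).\tag{6}$$

## 3. Three lemmas

Fix an admissible sequence. The index $k=\infty$ refers to its limit. For a ball $U$, let $S_k(U)$ be the space of those $u\in H^2(U)$ that vanish a.e. outside $\Omega_k$ and solve $\Delta^2u+a_ku=0$ in $U\cap\Omega_k$.

**Lemma 1 (from operators to kernels).** *Let $U,V$ be balls centred at points of $\overline\Omega$. There are concentric balls $U'\subset U$, $V'\subset V$ and a constant $C$ such that the following holds for all large $k\le\infty$.*

*Let $K:L^2(V)\to L^2(U)$ be bounded. Suppose $K$ has range in $S_k(U)$ and $K^*$ has range in $S_k(V)$. Then, on $(U'\cap\Omega_k)\times(V'\cap\Omega_k)$, the operator $K$ has a kernel*
$$\rho_k(x)^2\rho_k(y)^2N(x,y)\qquad\text{with}\qquad\|N\|_{C^{0,\alpha}}\le C\|K\|.$$

*Proof.* We first show that, for a suitable $U'$,
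$$\|u/\rho_k^2\|_{C^{0,\alpha}(U'\cap\Omega_k)}\le C\|u\|_{L^2(U)}\qquad(u\in S_k(U)).\tag{7}$$
If the centre $z$ of $U$ lies in $\Omega$, this follows from (3) on a ball.

If $z\in\partial\Omega$, we may assume $\partial_n\rho(z)\ne0$. Write $x=(x',x_n)$ and use the coordinates $(\xi',t)=(x'-z',\rho_k(x))$. On a fixed neighbourhood of $z$, these maps and their inverses are bounded in $C^{2,\alpha}$ for large $k$. Their images contain a fixed ball $B_{2s}$, and they map a fixed ball $U'$ into $B_s$. They transform $\int D^2u:D^2\varphi+a_ku\varphi=0$ into an equation on a half-ball to which (3) applies uniformly in $k$. The transformed solution $v$ satisfies
$$\frac{v(\xi',t)}{t^2}=\int_0^1(1-\sigma)\,\partial_n^2v(\xi',\sigma t)\,d\sigma,$$
which gives (7).

By (7) and the Riesz theorem, for each $x\in U'\cap\overline{\Omega_k}$ there is a unique $p_x$ in the $L^2$-closure of $S_k(U)$ such that
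$$(u/\rho_k^2)(x)=\langle p_x,u\rangle\qquad(u\in S_k(U)).$$
Boundary values are taken by continuity. Moreover $\|p_x\|\le C$ and $\|p_x-p_{\bar x}\|\le C|x-\bar x|^\alpha$. Define $q_y\in L^2(V)$ in the same way, and put
$$N(x,y)=\langle p_x,Kq_y\rangle.\tag{8}$$
Then $N$ has the stated Hölder bound. Finally,
$$Kf(x)=\rho_k(x)^2\langle K^*p_x,f\rangle,\qquad (K^*p_x)(y)=\rho_k(y)^2N(x,y),$$
which identifies the kernel. ∎

**Lemma 2 (off the diagonal).** *There is a continuous function $Q$ on $\{(x,y)\in\overline\Omega\times\overline\Omega:x\ne y\}$, depending only on $(\rho,a)$, such that*
$$Q_k(x_k,y_k)\to Q(x,y)$$
*whenever $x_k,y_k\in\Omega_k$ converge to distinct points $x,y$. If $\Omega$ is bounded, then $\rho(x)^2\rho(y)^2Q(x,y)$ is the Green function of $\Delta^2+a$ in $\Omega$. If $\Omega$ is a half-space, then $Q>0$ everywhere, boundary points included.*

*Proof. Step 1: the operators converge weakly.* For large $k$, all $\Omega_k$ avoid one fixed ball. Let $B_R$ contain that ball, let $f\in L^2(B_R)$, and put $u_k=T_kf$. By (5) and (4),
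$$\mu\|D^2u_k\|_2^2\le\langle f,u_k\rangle\le C_R\|f\|_2\|D^2u_k\|_2 .$$
Hence
$$\|D^2u_k\|_{L^2(\mathbb R^n)}+\|u_k\|_{H^2(B_R)}\le C_R\|f\|_2.\tag{9}$$
Since $R$ may be enlarged, $(u_k)$ is bounded in $H^2_{\rm loc}(\mathbb R^n)$. Every weak limit point $u$ vanishes outside $\Omega$, has $D^2u\in L^2(\mathbb R^n)$, and solves $\Delta^2u+au=f$ in $\Omega$.

Let $w$ be the difference of two functions with these properties. If $\Omega$ is bounded, then $w\in H^2_0(\Omega)$. Inequality (5) passes to the limit on $C_c^\infty(\Omega)$, so $w=0$.

If $\Omega$ is a half-space, put the origin on its boundary. Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. By (4), $\|D^2(\chi_Rw)\|_2\le C\|D^2w\|_2$ with $C$ independent of $R$. Testing $\Delta^2w=0$ with $\chi_Rw\in H_0^2(\Omega)$ gives
$$\int_{B_R}|D^2w|^2\le C\|D^2w\|_2\,\|D^2w\|_{L^2(\mathbb R^n\setminus B_R)}\longrightarrow0\qquad(R\to\infty).$$
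So again $w=0$.

Thus $T_kf$ converges weakly in $H^2_{\rm loc}$ to a function $Tf$ that depends only on $f$ and $(\rho,a)$. If $\Omega$ is bounded, $T$ is the Green operator of $\Delta^2+a$.

*Step 2: the kernels converge uniformly.* Take disjoint balls $U,V$ centred at $x,y$. The operators $L^2(V)\ni f\mapsto(T_kf)|_U$ satisfy the hypotheses of Lemma 1, and they are uniformly bounded by (9). So the $Q_k$ are bounded in $C^{0,\alpha}$ on $(U'\cap\Omega_k)\times(V'\cap\Omega_k)$. Extend them to $\overline{U'}\times\overline{V'}$ with the same bound.

By Arzelà–Ascoli, every subsequence has a uniformly convergent subsequence. If $Q$ is its limit, Step 1 shows that $\rho(x)^2\rho(y)^2Q(x,y)$ is the kernel of $T$ on $(U'\cap\Omega)\times(V'\cap\Omega)$. This determines $Q$ on that set and, by continuity, on its closure. Hence the whole sequence $Q_k(x_k,y_k)$ converges to $Q(x,y)$.

*Step 3: the half-space.* After a rigid motion, $\rho=cx_n$ with $c>0$. Since $Q$ does not depend on the approximating sequence, we may compute it using $a_k=0$ and the balls defined by $\rho_k=c\,(x_n-|x|^2/(2k))$. By (1),
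$$Q(x,y)=\kappa c^{-4}\int_0^1\frac{s\,ds}{(|x-y|^2+4s\,x_ny_n)^{n/2}}>0.\qquad∎$$

**Lemma 3 (near an interior point).** *Each $z\in\Omega$ has a neighbourhood in which $G_k(x,y)\asymp\gamma(|x-y|)$, uniformly for $x\ne y$ and large $k$.*

*Proof.* After a fixed translation and dilation, we may assume that $z=0$, that the closed unit ball $\overline B$ lies in $\Omega$, and that $|a_k|\le\varepsilon$ on $B$. Here $\varepsilon=\varepsilon(n)>0$ is as small as we wish.

Write $H$ also for the Green operator of $\Delta^2$ in $B$. The Green operator of $\Delta^2+a_k$ in $B$ is
$$E_k=\sum_{j\ge0}(-Ha_k)^jH .$$
For every $w$, one of $|x-w|$ and $|w-y|$ is at least $|x-y|/2$. Therefore, for $x,y\in B$,
$$\int_B\gamma(|x-w|)\gamma(|w-y|)\,dw\le2\gamma\Big(\frac{|x-y|}2\Big)\int_{B_2}\gamma(|w|)\,dw\le C\gamma(|x-y|).$$
By (2), the $j$-th term of the series has a kernel bounded by $C(C\varepsilon)^j\gamma(|x-y|)$. For small $\varepsilon$, the lower bound in (2) now gives
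$$E_k(x,y)\asymp\gamma(|x-y|)\qquad\text{on }B_{1/2}\times B_{1/2}.\tag{10}$$

Consider $K_kf=(T_kf)|_B-E_kf$ on $L^2(B)$. These operators are self-adjoint, have range in $S_k(B)$, and are uniformly bounded by (9). By Lemma 1, their kernels $K_k(x,y)$ are bounded in $C^{0,\alpha}$ on a fixed neighbourhood of $(0,0)$.

They are also positive semidefinite. Indeed,
$$\langle f,T_kf\rangle=\max_{v\in H_0^2(\Omega_k)}\big(2\langle f,v\rangle-\mathcal E_k(v)\big),$$
and $\langle f,E_kf\rangle$ is the same maximum over the smaller space $H_0^2(B)$. Letting $f$ concentrate at $x$ gives $K_k(x,x)\ge0$. Hence, near $(0,0)$,
$$-C|x-y|^\alpha\le K_k(x,y)\le C.$$
Add this to (10), and recall that $\gamma\ge\gamma(1)>0$ on $(0,1]$. On a small fixed neighbourhood we obtain $G_k=E_k+K_k\asymp\gamma(|x-y|)$ almost everywhere, and hence for all $x\ne y$ by continuity. ∎

## 4. The blow-up

**Proposition 4.** *Consider an admissible sequence with $\Omega$ bounded. Let $x_k\ne y_k$ in $\Omega_k$ converge to the same point $z$, and put*
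$$r_k=|x_k-y_k|+\rho_k(x_k)+\rho_k(y_k).$$
*Then*
$$Q_k(x_k,y_k)\asymp r_k^{-n}\,\gamma\big(|x_k-y_k|/r_k\big).$$
*In particular, $G_k(x_k,y_k)>0$ for large $k$.*

*Proof.* If $z\in\Omega$, then $r_k\to2\rho(z)>0$ and Lemma 3 applies.

If $z\in\partial\Omega$, then $r_k\to0$. Rescale by $x=x_k+r_k\xi$. The two points become $0$ and $\eta_k=(y_k-x_k)/r_k$, and
$$|\eta_k|+\tilde\rho_k(0)+\tilde\rho_k(\eta_k)=1.\tag{11}$$
By (6), we must show that $\tilde Q_k(0,\eta_k)\asymp\gamma(|\eta_k|)$. It suffices to do so along a subsequence of any given subsequence. So assume $\eta_k\to\eta$ and $\tilde\rho_k(0)\to b$. Then
$$\tilde\rho_k(\xi)\to b+\nabla\rho(z)\cdot\xi\ \text{ in }C^{2,\alpha}_{\rm loc},\qquad\tilde a_k\to0\ \text{ in }C^{0,\alpha}_{\rm loc}.$$
The rescaled sequence is therefore admissible, and its limit is a half-space.

If $\eta\ne0$, then $\tilde Q_k(0,\eta_k)$ has a finite positive limit by Lemma 2, and so does $\gamma(|\eta_k|)$.

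If $\eta=0$, then (11) gives $b=\frac12$. So $0$ is an interior point of the half-space, and Lemma 3 gives the claim. ∎

## 5. Proofs of the theorems

**Proof of Theorem 1.** Choose a defining function $\rho$, so that $\rho\asymp d$ in $\Omega$, and use the constant sequence $(\rho,0)$. If no $\delta$ existed, there would be points $x_k\ne y_k$ with a common limit and $G(x_k,y_k)\le0$. This contradicts Proposition 4.

By Lemma 2, $Q$ is continuous on the compact set $\{(x,y)\in\overline\Omega\times\overline\Omega:|x-y|\ge\delta\}$. So $|G(x,y)|\le Cd(x)^2d(y)^2$ there. ∎

**Proof of Theorem 2.** Suppose the theorem fails. Then there are $\psi_k\to\mathrm{Id}$ in $C^{2,\alpha}(\overline B)$, corresponding domains $\Omega_k$, and points $x_k\neq y_k$ with $G_k(x_k,y_k)\le0$.

Extend $\psi_k-\mathrm{Id}$ to $\mathbb R^n$ by a bounded extension operator. For large $k$, $\psi_k$ is then a diffeomorphism of $\mathbb R^n$ and $\Omega_k=\psi_k(B)$. The functions $\rho_k=\frac12(1-|\psi_k^{-1}|^2)$, with $a_k=0$, form an admissible sequence with limit $\rho=\frac12(1-|x|^2)$.

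Pass to a subsequence with $x_k\to x$ and $y_k\to y$. Proposition 4 gives $x\ne y$, and Lemma 2 gives $Q(x,y)\le0$. But by (1), $Q>0$ at every pair of distinct points of $\overline B$. ∎

**Proof of Theorem 3.** We first check (5). Suppose $|a_k|\le A$ on $\Omega_k$, as happens whenever the $\Omega_k$ lie in a fixed ball, and in particular in [GR]. Then
$$\int|D^2v|^2\le\mathcal E_k(v)+A\int v^2\le(1+A/\lambda)\,\mathcal E_k(v).$$
In fact the $\Omega_k$ always lie in a fixed ball for large $k$. To see this, take a thin bounded neighbourhood $O$ of $\overline\Omega$ with $\rho<0$ on $\partial O$. For large $k$, the connected set $\Omega_k$ meets $O$ and avoids $\partial O$, so $\Omega_k\subset O$. Thus the sequence is admissible.

Since $\rho(x),\rho(y)\ge0$, we have $x,y\in\overline\Omega$. Also $x_k\ne y_k$: the function $G_k$ is defined on the diagonal only for $n\le3$, and it is positive there by Lemma 3 applied to a constant sequence. Proposition 4 now gives $x\ne y$, and Lemma 2 gives
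$$Q(x,y)=0.$$
This proves case 1. For the other cases we express boundary values of $Q$ through $G$.

If $u$ is $C^2$ up to the boundary and $u=\nabla u=0$ on $\partial\Omega$, then $D^2u=(\Delta u)\,\nu\otimes\nu$ there. Hence, on $\partial\Omega$,
$$\Delta u=h\cdot(u/\rho^2),\qquad h:=2|\nabla\rho|^2.\tag{12}$$
Use (8) with $k=\infty$ and $Kf=(Tf)|_U$, where $U,V$ are disjoint balls centred at $x,y$. Then $N=Q$. Both $G(x,\cdot)=\rho(x)^2K^*p_x$ and $\rho^2Q(\cdot,y)=Kq_y$ are local solutions, the latter also when $y\in\partial\Omega$. By (3) they are $C^{2,\alpha}$ up to the boundary. Applying (12) to each in turn gives
$$\Delta_yG(x,y)=\rho(x)^2h(y)Q(x,y)\qquad(x\in\Omega,\ y\in\partial\Omega),$$
$$\Delta_x\Delta_yG(x,y)=h(x)h(y)Q(x,y)\qquad(x,y\in\partial\Omega).$$
This proves cases 2 and 4. Case 3 follows by symmetry. ∎

### The hypotheses of [GR] are covered

For Theorem 2, every $C^{4,\alpha}$ norm on $\overline B$ controls the $C^{2,1/2}$ norm. So the $C^{4,\alpha}$ version holds with $\varepsilon_0$ depending only on $n$, as stated in [GR].

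For Theorem 3, [GR, Definition 1] provides the following data.

- There are open sets $\omega\Subset\Omega$ and $\omega\Subset\omega_0\Subset\Omega_k$, and finitely many balls $B_\delta(p_i)$ which, together with $\omega$, cover $\Omega$ and all $\Omega_k$.
- There are charts $\Phi_{k,i}\to\Phi_i$ in $C^{4,\alpha}_{\rm loc}$ whose images contain $B_{3\delta/2}(p_i)$. In these charts, $\Omega_k$ and $\Omega$ correspond to $\{x_1<0\}$.

Fix a smooth partition of unity on $\mathbb R^n$ subordinate to the open sets
$$\omega_0\cap\Omega,\qquad B_{3\delta/2}(p_i),\qquad \mathbb R^n\setminus\Big(\overline\omega\cup\bigcup_i\overline{B_\delta(p_i)}\Big).$$
Use it to glue the functions $1$, $-(\Phi_{k,i}^{-1})_1$ and $-1$. On its own set, each of these is positive in $\Omega_k$, negative outside $\overline{\Omega_k}$, and vanishes on $\partial\Omega_k$ with positive inward derivative. So the result is a defining function $\rho_k$. Define $\rho$ from the $\Phi_i$ in the same way. By the inverse function theorem, $\rho_k\to\rho$ in $C^4_{\rm loc}$.

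Finally, the potentials in [GR] are given only near $\overline\Omega$. Multiplying them by a fixed cutoff extends them to $\mathbb R^n$ without changing them on $\Omega$ or, for large $k$, on $\Omega_k$.

### The optimal two-sided estimate

**Corollary 5.** *In Theorem 1, put $r=|x-y|+d(x)+d(y)$. There is $C_1>0$ such that, for all $x\ne y$ in $\Omega$,*
$$\frac{G(x,y)}{d(x)^2d(y)^2}+C_1\ \asymp\ r^{-n}\gamma\big(|x-y|/r\big).$$

*Proof.* Call the right side $M$. It is bounded below by a positive constant. By Proposition 4 and $\rho\asymp d$, the quotient on the left is $\asymp M$ uniformly on some set $\{0<|x-y|<\delta\}$. Otherwise there would be pairs with $|x_k-y_k|<1/k$ at which its ratio to $M$ lies outside $[1/k,k]$. On $\{|x-y|\ge\delta\}$, the quotient is bounded and $M\asymp1$. Now take $C_1$ large. ∎

Since $r^2\asymp|x-y|^2+d(x)d(y)$, this is the estimate of [GRS, Theorem 1], now in $C^{2,\alpha}$ domains.
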